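\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
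\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Degree-2 Hamiltonians on Lebesgue spaces]{The evolution of arbitrary degree-2 Hamiltonians on Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be the Weyl quantization of any complex polynomial of degree at most two on $\R^{2n}$. We show that $e^{-iP}$ is bounded on $L^2$ exactly when a classical action is bounded above, and we compute the norm. For all $1\le r,s\le\infty$ we then decide whether $e^{-iP}$ is bounded from $L^r$ to $L^s$. We express this norm through the Hamilton flow up to a factor $C_0^n$, where $C_0$ is an absolute constant. Finally, we show that Gaussians give the exact norm for every $P$ if and only if $r\le s$, or $n=1$ and $s\le 2\le r$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a complex polynomial of degree at most two on $\R^{2n}$, with Weyl quantization $P=p^w$. Viola \cite[Thms.~1.3, 1.4, 3.1]{Vio} found the $L^2$ norm and a singular-value decomposition of $e^{-iP}$ when the Hamilton flow of the quadratic part of $p$ is strictly positive. The aim of this paper is to remove both the hypothesis on $p$ and the restriction to $L^2$. We give the exact $L^2$ norm for every $p$ (Theorem \ref{thm_L2}). We give the norm from $L^r$ to $L^s$ for every $p$, $r$ and $s$, up to a factor depending only on the dimension (Theorem \ref{thm_Lrs} and Corollary \ref{cor_type}). We also find all exponents for which the norm can always be computed on Gaussians (Theorem \ref{thm_Gauss}).

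The Schr\"odinger equation with quadratic damping illustrates the kind of information obtained. With $D_x=-i\partial_x$ on $\R$, Example \ref{ex_damped} shows that, as $t\to0^+$,
\begin{equation}\label{eq_intro}
\begin{gathered}
\|e^{-t(iD_x^2+x^2)}\|_{L^r\to L^s}\asymp t^{-\omega},\\
\omega=\max\Big\{\frac{3}{2r}+\frac1{2s}-1,\ 1-\frac1{2r}-\frac3{2s},\ \frac1{2s}-\frac1{2r}\Big\},
\end{gathered}
\end{equation}
for all $1\le r,s\le\infty$. Adding linear terms to the generator multiplies all of these norms by the same explicit factor.

\subsection{Definitions}

Write $p=q+\ell+p(0)$, with $q$ a quadratic form and $\ell$ a linear form, and let $Q=q^w$. On $\C^{2n}$ we use the symplectic form $\sigma((x,\xi),(x',\xi'))=\xi\cdot x'-\xi'\cdot x$ and the Hamilton field $H_p=(\partial_\xi p,-\partial_xp)$. The flow $\kappa_t=\exp tH_p$ is affine, with linear part $\bK_t=\exp tH_q$. We set
\[
\kappa=\kappa_1,\qquad \bw=\kappa(0),\qquad \bK=\bK_1=\begin{pmatrix}A&B\\ C&D\end{pmatrix}.
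\]
A complex linear canonical transformation $\bK$ is \emph{positive} if the Hermitian form
\begin{equation}\label{eq_h}
\begin{aligned}
h(\bv)&=i\sigma(\overline{\bK\bv},\bK\bv)-i\sigma(\overline\bv,\bv)\\
&=2\sigma(\Re\bv,\Im\bv)-2\sigma(\Re(\bK\bv),\Im(\bK\bv))
\end{aligned}
\end{equation}
is positive semidefinite. It is \emph{strictly positive} if $h$ is positive definite.

To the trajectory $\bz_t=\kappa_t(\bz)$, $\bz\in\C^{2n}$, we attach two actions:
\[
\theta_t(\bz)=\int_0^t\Big(\frac12\sigma(\bz_\tau,\dot\bz_\tau)-p(\bz_\tau)\Big)d\tau,
\qquad
\cA(\bz)=\int_0^1\big(\Im p(\Re\bz_t)+\Im q(\Im\bz_t)\big)\,dt .
\]
Thus $\cA$ is a real polynomial of degree at most two in $(\Re\bz,\Im\bz)$.

A \emph{Gaussian} is a function $e^{i\varphi}$ where $\varphi$ is a polynomial of degree two with $\Im\varphi''>0$. It is \emph{centered} if $\varphi'(0)=0$. We put $g_0=\pi^{-n/4}e^{-x^2/2}$. The phase-space shifts are
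\[
\cS_{(y,\xi)}f(x)=e^{i\xi\cdot x-\frac i2y\cdot\xi}f(x-y).
\]
Real shifts are isometries of every $L^r$. Complex shifts will be applied only to Gaussians and their polynomial multiples. For $T:\Sch(\R^n)\to\Sch'(\R^n)$, we let $\|T\|_{r\to s}\in[0,\infty]$ be the supremum of $\|Tf\|_s/\|f\|_r$ over $f\in\Sch\setminus\{0\}$. The exponent conjugate to $r$ is $r'$.

A general $-iP$ generates no semigroup, and it need not have the supersymmetric structure used in \cite{AV,Vio}. We therefore specify $e^{-iP}$ by its Egorov relation and one matrix element. The function
\[
F(t)=\Big(\sum_{k\ge0}\frac{(-it)^k}{k!}\langle P^kg_0,g_0\rangle\Big)^2
\]
is holomorphic near $0$ and has a single-valued continuation to the complement of a discrete subset of $\C$ (Lemma \ref{lem_vacuum}).

\begin{definition}\label{def_evolution}
We write $T=e^{-iP}$ if $T:\Sch\to\Sch'$ is continuous and nonzero,
\begin{equation}\label{eq_Egorov}
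Ta^w=(a\circ\kappa^{-1})^wT\quad\text{for all polynomials $a$ of degree at most one,}
\end{equation}
and $\langle Tg_0,g_0\rangle^2=F(1)$.
\end{definition}

We will see that $F$ is regular at $1$ whenever \eqref{eq_Egorov} has a nonzero solution, and that $e^{-iP}$ is unique up to sign. Up to this sign, it agrees with the operator of \cite{Vio} when $\bK$ is strictly positive, and with the semigroup when $\Im p$ is bounded above on $\R^{2n}$ (Remark \ref{rem_consistency}).

\subsection{Results}

\begin{theorem}\label{thm_L2}
For any complex polynomial $p$ of degree at most two, the following are equivalent.
\begin{enumerate}
\item[(i)] The operator $e^{-iP}$ exists and is bounded on $L^2(\R^n)$.
\item[(ii)] Some nonzero continuous $T:\Sch\to\Sch'$ satisfies \eqref{eq_Egorov}.
\item[(iii)] The action $\cA$ is bounded above on $\C^{2n}$.
\item[(iv)] $\bK$ is positive, and $\kappa(\ba_1)=\ba_2$ for some $\ba_1,\ba_2\in\R^{2n}$.
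\end{enumerate}
In this case there are a unitary metaplectic operator $\cU$ and a real quadratic form $b\ge0$, depending only on $\bK$, such that for any $\ba_1,\ba_2$ as in \textup{(iv)},
\begin{equation}\label{eq_SVD}
e^{-iP}=\pm e^{i\theta_1(\ba_1)}\,\cS_{\ba_2}\,\cU e^{-b^w}\cS_{\ba_1}^*,
\qquad |e^{i\theta_1(\ba_1)}|=e^{\max\cA}.
\end{equation}
The eigenvalues of $\overline\bK^{-1}\bK$ are $\mu_1^{\pm1},\dots,\mu_n^{\pm1}$ with $\mu_j\in(0,1]$, and
\[
\|e^{-iP}\|_{2\to2}=e^{\max\cA}\prod_{j=1}^n\mu_j^{1/4}.
\]
\end{theorem}

By (ii), when these conditions fail there is no bounded evolution between any two Lebesgue spaces. When they hold, all the norms are governed by four numbers. For $\bK$ strictly positive, let $N=\prod\mu_j^{1/4}$ and
\begin{equation}\label{eq_four}
\begin{aligned}
\alpha&=N^{-1}|\det(D^*B-B^*D)|^{-1/4},&\quad \gamma&=N^{-1}|\det B|^{-1/2},\\
\beta&=N^{-1}|\det(AB^*-BA^*)|^{-1/4},& \eta&=N^{-1}|\det(\bK-\overline\bK)|^{-1/4}.
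\end{aligned}
\end{equation}
Put $u=\frac2r-1$ and $v=1-\frac2s$, and define $\Gamma$ on $[-1,1]^2$ by
\[
\Gamma(u,v)=\left\{\begin{array}{lll}
\alpha^{u-v}\gamma^v,& u\ge|v|&\text{(I)},\\[2pt]
\beta^{v-u}\gamma^u,& v\ge|u|&\text{(II)},\\[2pt]
(\alpha/\eta)^u(\beta/\eta)^v,& u,v\le0&\text{(III)},\\[2pt]
(\alpha/\eta)^{u+v}(\beta^2/\gamma)^v,& 0\le v\le-u&\text{(IV)},\\[2pt]
(\beta/\eta)^{u+v}(\alpha^2/\gamma)^u,& 0\le u\le-v&\text{(V)}.
\end{array}\right.
\]
Regions I and II make up the range $r\le s$. Regions III, IV and V are, in this order, $s\le2\le r$, $2\le s\le r$ and $s\le r\le2$.

If $\bK$ is only positive, we define $\Gamma(u,v)$ as the limit as $\eps\to0^+$ of the same quantity for
\[
\bK^\eps=\bK\exp H_{-i\eps q_0},\qquad q_0=\tfrac12(x^2+\xi^2).
\]
This transformation is strictly positive, and the limit exists in $(0,\infty]$; see Section \ref{ssec_limit}. Our main result is the following.

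\begin{theorem}\label{thm_Lrs}
There is an absolute constant $C_0$ such that, for all $n$, all $p$ satisfying the conditions of Theorem \ref{thm_L2}, and all $1\le r,s\le\infty$,
\[
C_0^{-n}\,\Gamma(u,v)\le\frac{\|e^{-iP}\|_{r\to s}}{\|e^{-iP}\|_{2\to2}}\le C_0^n\,\Gamma(u,v).
\]
\end{theorem}

The upper bound comes from interpolation between the corners of the five regions. The substance of the theorem is that this interpolation loses at most a constant, uniformly in $\bK$. We prove this by testing on a single Gaussian in I and II, on a random sum of singular vectors in III, and on a sum of separated wave packets in IV and V.

Whether $\Gamma$ is finite depends only on the relative position of three subspaces. Let $\mathcal V=\{0\}\times\R^n$ and
\[
\Sigma=\{\bv\in\R^{2n}:\bK\bv\in\R^{2n}\},\qquad V_0=\Sigma\cap\mathcal V,\qquad V_1=\{\bv\in\Sigma:\bK\bv\in\mathcal V\}.
\]

\begin{corollary}\label{cor_type}
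Under the conditions of Theorem \ref{thm_L2}, $\|e^{-iP}\|_{r\to s}$ is finite if and only if all four of the following implications hold:
\begin{enumerate}
\item[(a)] if $V_0\cap V_1\ne\{0\}$, then $r\ge s$;
\item[(b)] if $V_0\not\subset V_1$, then $s\ge\max(2,r')$;
\item[(c)] if $V_1\not\subset V_0$, then $r\le\min(2,s')$;
\item[(d)] if $V_0\ne\Sigma$ and $V_1\ne\Sigma$, then $r\le s$.
\end{enumerate}
\end{corollary}

One would like to replace Theorem \ref{thm_Lrs} by an equality. The natural candidate for the exact norm is the finite-dimensional supremum
\[
G_{r\to s}(T)=\sup\{\|Tg\|_s/\|g\|_r : g\text{ Gaussian}\},
\]
and Lieb's theorem \cite{Lieb} confirms this when $r\le s$. We determine exactly how far it holds.

\begin{theorem}\label{thm_Gauss}
Fix $n\ge1$ and $1\le r,s\le\infty$. If $r\le s$, or if $n=1$ and $s\le2\le r$, then $\|e^{-iP}\|_{r\to s}=G_{r\to s}(e^{-iP})$ whenever $e^{-iP}$ exists. In all other cases, the ratio $\|e^{-iQ}\|_{r\to s}/G_{r\to s}(e^{-iQ})$ is unbounded as $q$ ranges over quadratic forms with strictly positive flow.
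\end{theorem}

In those other cases we do not determine the exact value of the norm.

\subsection{Context and plan of the paper}

The operators attached to positive linear canonical transformations were constructed by H\"ormander \cite{Hor}. His factorization of these transformations gives \eqref{eq_SVD} when $p=q$. Polar decompositions were developed further by Alphonse and Bernier \cite{AB1} and by Giacchi, Rodino and Tramontana \cite{GRT}. Giacchi \cite{G2} showed that a linear canonical transformation with a nonzero $L^2$-bounded intertwining operator must be positive.

For linear terms, besides \cite{Vio} and the wave-packet calculus reviewed in \cite{Vio2}, Bernier \cite{Ber} proved exact splitting formulas for semigroups. Coburn, Hitrik, Sj\"ostrand and White \cite{CHSW} proved that, under a nondegeneracy condition, a bounded Weyl symbol which is the exponential of a degree-2 polynomial gives a bounded operator. What Theorem \ref{thm_L2} adds to these works is a criterion and a norm formula valid for every affine flow.

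On Lebesgue spaces, Giacchi \cite{G1} characterized boundedness for real $\bK$, which is the case $\Sigma=\R^{2n}$ of Corollary \ref{cor_type}. For $\Im q\le0$, White \cite{Whi} obtained bounds when $\Sigma=\{0\}$. Alphonse and Bernier \cite{AB2} proved that the semigroup is bounded for all $r\le s$ if and only if $V_0=\{0\}$, and gave short-time upper bounds. Theorem \ref{thm_Lrs} gives the exact short-time exponent for each $q$ in these classes (Proposition \ref{prop_short}). Lieb \cite{Lieb} proved that Gaussians give the norm of a centered Gaussian kernel when $1<r\le s<\infty$, and also when $r>s$ for special kernels, including the real ones; see also \cite[Thm.~1.1]{BW}. The case $r\le s$ of Theorem \ref{thm_Gauss} is thus his, up to a limiting argument. We know of no earlier uniform two-sided estimate like Theorem \ref{thm_Lrs}.

Section \ref{sec_shifts} treats shifts and justifies Definition \ref{def_evolution}. Section \ref{sec_norms} proves Theorems \ref{thm_L2} and \ref{thm_Lrs} and Corollary \ref{cor_type}. Section \ref{sec_Gauss} proves Theorem \ref{thm_Gauss}, and Section \ref{sec_app} contains applications.

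\section{Shift operators and the evolution}\label{sec_shifts}

\subsection{Consequences of the Egorov relation}

On Gaussians, and for $\bv,\bv'\in\C^{2n}$, direct computation gives
\begin{equation}\label{eq_shift}
\begin{gathered}
\cS_\bv\cS_{\bv'}=e^{\frac i2\sigma(\bv,\bv')}\cS_{\bv+\bv'},\qquad \cS_\bv^*=\cS_{-\overline\bv},\\
\cS_{-\bv}\,p^w\cS_\bv=p(\cdot+\bv)^w,\qquad \partial_\lambda\cS_{\lambda\bv}=-i\sigma(\cdot,\bv)^w\cS_{\lambda\bv};
\end{gathered}
\end{equation}
compare \cite[Sec.~2]{Vio}. The Gaussian $e^{\frac i2Zx\cdot x}$ is fixed by $\cS_{(y,Zy)}$ for all $y\in\C^n$. In particular, if $\Lambda_\pm=\{(y,\pm iy):y\in\C^n\}$, then $\cS_\bv g_0=g_0$ for $\bv\in\Lambda_+$. It follows that
\begin{equation}\label{eq_imag_shift}
\cS_{i(y,\xi)}g_0=e^{(|y|^2+|\xi|^2)/2}\cS_{(-\xi,y)}g_0,\qquad (y,\xi)\in\R^{2n}.
\end{equation}

Let $d(\bK)=\det\frac12(A+D+iB-iC)$. Then $d(\bK)\ne0$ if and only if
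\begin{equation}\label{eq_transversal}
\C^{2n}=\bK\Lambda_+\oplus\Lambda_-.
\end{equation}
This holds for positive $\bK$, because $i\sigma(\overline\bv,\bv)$ is then positive definite on $\bK\Lambda_+$ and negative definite on $\Lambda_-$.

\begin{proposition}\label{prop_necessary}
Let $T:\Sch\to\Sch'$ be continuous and satisfy \eqref{eq_Egorov}. For all Gaussians $g,g'$ and all $\bv\in\C^{2n}$,
\begin{equation}\label{eq_intertwine}
\langle T\cS_\bv g,\cS_{\overline{\bK\bv}}\,g'\rangle=e^{i\sigma(\bw,\bK\bv)}\langle Tg,g'\rangle.
\end{equation}
If $T\neq0$, then $\langle Tg_0,g_0\rangle\ne0$ and
\begin{equation}\label{eq_condition}
\bK\text{ is positive},\qquad \sigma(\bK\bv,\Im\bw)=0\quad\text{for all }\bv\in\Sigma.
\end{equation}
\end{proposition}

\begin{proof}
If $a=\sigma(\cdot,\bv)$, then $a\circ\kappa^{-1}=\sigma(\cdot,\bK\bv)-\sigma(\bw,\bK\bv)$. Let $y(\lambda)$ be the left side of \eqref{eq_intertwine} at $\lambda\bv$, for $\lambda\in\R$. By \eqref{eq_Egorov} and \eqref{eq_shift}, $y'=i\sigma(\bw,\bK\bv)y$. This proves \eqref{eq_intertwine}.

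Suppose $T\ne0$, and fix $\bv\in\C^{2n}$ and $\eps>0$. Choose a real linear canonical $\bU$ with $|\bU^{-1}\Im\bv|^2\le\eps$, and let $\cU$ be a metaplectic operator quantizing it. Let $g$ be a real shift of $\cU g_0$. By \eqref{eq_shift} and \eqref{eq_imag_shift}, as $\lambda\to+\infty$, $\cS_{\lambda\bv}g$ is a real shift of $\cU g_0$ of size $O(\lambda)$, multiplied by a scalar of modulus at most
\[
\exp\Big(\frac{\lambda^2}2\big(\sigma(\Re\bv,\Im\bv)+\eps\big)+O(\lambda)\Big).
\]
Choose $g'$ in the same way for the vector $\overline{\bK\bv}$. The real shifts of a Gaussian span a dense subspace of $\Sch$, so we can arrange that $\langle Tg,g'\rangle\ne0$. Schwartz seminorms grow polynomially under real shifts. Hence \eqref{eq_intertwine} and \eqref{eq_h} give
\[
0\le\lambda^2\big(h(\bv)/4+\eps\big)+O(\lambda).
\]
As $\eps$ is arbitrary, $h(\bv)\ge0$.

For $\bv\in\Sigma$, both shifts in \eqref{eq_intertwine} are real. So $e^{i\lambda\sigma(\bw,\bK\bv)}$ is polynomially bounded in $\lambda\in\R$, which completes the proof of \eqref{eq_condition}.

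Finally, given $\ba,\ba'\in\R^{2n}$, use \eqref{eq_transversal} to find $\bv\in\ba+\Lambda_+$ with $\bK\bv\in\ba'+\Lambda_-$. Then \eqref{eq_intertwine} shows that $\langle T\cS_\ba g_0,\cS_{\ba'}g_0\rangle$ is a multiple of $\langle Tg_0,g_0\rangle$. If the latter vanished, so would $T$.
\end{proof}

The solutions of \eqref{eq_Egorov} therefore form a space of dimension at most one, and $e^{-iP}$ is unique up to sign.

\subsection{Quadratic generators}\label{ssec_Hormander}

We use the following results of H\"ormander \cite[Props.~5.8--5.10 and Thm.~5.12]{Hor}. Every positive $\bK$ can be written as $\bK=\bU\exp H_{-ib}$, where $\bU$ is real and canonical and where, in suitable real linear canonical coordinates,
\begin{equation}\label{eq_normal}
b=\sum_{j\le k}\frac{\lambda_j}2(x_j^2+\xi_j^2)+\sum_{k<j\le l}x_j^2,\qquad\lambda_j>0.
\end{equation}
We put $\lambda_j=0$ for $j>k$. If $\cU$ is a metaplectic operator quantizing $\bU$, then
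\[
T_\bK=\cU e^{-b^w}
\]
is determined by $\bK$ up to sign, is continuous on $\Sch$, and satisfies \eqref{eq_Egorov} with $\kappa=\bK$. Moreover
\[
T_\bK T_{\bK'}=\pm T_{\bK\bK'},\qquad T_\bK^*=\pm T_{\overline\bK^{-1}},
\]
and when $\Im q\le0$ the semigroup generated by $-iQ$ is $\pm T_{\bK_t}$.

We also need the classical formula, for symmetric $Z$ with $\Im Z>0$,
\begin{equation}\label{eq_Riccati}
T_\bK e^{\frac i2Zx\cdot x}=\pm\det(A+BZ)^{-1/2}e^{\frac i2Z'x\cdot x},\qquad Z'=(C+DZ)(A+BZ)^{-1}.
\end{equation}
Indeed, for any $q$, differentiation shows that the right side with $\bK=\bK_t$ solves $i\partial_tf=Qf$ as long as it is a Gaussian. It is a Gaussian for small complex $t$, and for all $t\ge0$ if $\Im q\le0$. Since the formula is stable under composition, it holds for all $T_\bK$. By \eqref{eq_intertwine}, we then have $T_\bK\cS_\bv g=\cS_{\bK\bv}T_\bK g$ for Gaussians $g$.

\subsection{The normalization}

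Suppose $d(\bK)\ne0$. For $\bz,\bz'\in\C^{2n}$, write $\bz'-\bK\bz=\bK\bv_++\bv_-$ with $\bv_\pm\in\Lambda_\pm$, and define the holomorphic function
\[
\Phi(\bK,\bz,\bz')=d(\bK)^{-1}\exp\big(-i\sigma(\bz',\bK\bz)-i\sigma(\bv_-,\bK\bv_+)\big).
\]

\begin{lemma}\label{lem_vacuum}
For every $\bz\in\C^{2n}$ and small $|t|$,
\[
F(t)=e^{2i\theta_t(\bz)}\Phi(\bK_t,\bz,\bz_t).
\]
This continues $F$ to $\{t\in\C:d(\bK_t)\ne0\}$. If $\bK$ is positive, then
\[
\langle\cS_{\bz'}T_\bK\cS_{-\bz}g_0,g_0\rangle^2=\Phi(\bK,\bz,\bz').
\]
\end{lemma}

\begin{proof}
For $\bK$ positive or close to the identity, let $g_\bK$ be $\pi^{-n/4}$ times the right side of \eqref{eq_Riccati} with $Z=i$. A Gaussian integral gives $\langle g_\bK,g_0\rangle^2=1/d(\bK)$. Since $\cS_{\bK\bv_+}$ fixes $g_\bK$ and $\cS_{\bv_-}^*$ fixes $g_0$, \eqref{eq_shift} gives
\[
\langle\cS_{\bz'}\cS_{-\bK\bz}\,g_\bK,g_0\rangle^2=\Phi(\bK,\bz,\bz').
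\]
This proves the last assertion.

For the first, we follow a classical trajectory, as in Hepp's method \cite{Hepp}. By \eqref{eq_shift} and Taylor's formula,
\[
i\partial_t\cS_{\bz_t}=\cS_{\bz_t}\big(\tfrac12\sigma(\bz_t,\dot\bz_t)+\sigma(\cdot,\dot\bz_t)^w\big),
\qquad
P\cS_{\bz_t}=\cS_{\bz_t}\big(p(\bz_t)+\sigma(\cdot,\dot\bz_t)^w+Q\big).
\]
Therefore, on smooth families of Gaussians,
\begin{equation}\label{eq_Hepp}
(i\partial_t-P)\,e^{i\theta_t(\bz)}\cS_{\bz_t}=e^{i\theta_t(\bz)}\cS_{\bz_t}(i\partial_t-Q).
\end{equation}
Apply this first with $q$ in place of $p$, for which $\theta_t=0$, and then with $p$. We find that
\[
f(t)=e^{i\theta_t(\bz)}\cS_{\bz_t}\cS_{-\bK_t\bz}\,g_{\bK_t}
\]
solves $i\partial_tf=Pf$ with $f(0)=g_0$. It is holomorphic near $0$ with values in $\Sch$, so $F(t)=\langle f(t),g_0\rangle^2$.
\end{proof}

\section{Proofs of norm results}\label{sec_norms}

\subsection{The $L^2$ norm}

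\begin{lemma}\label{lem_action}
For $\bz,\bv\in\C^{2n}$ and $\ba\in\R^{2n}$,
\begin{gather}
\cA(\bz)=-\Im\theta_1(\bz)+\tfrac12\big[\sigma(\Re\bz_t,\Im\bz_t)\big]_{t=0}^{1},\label{eq_A1}\\
\cA(\ba+\bv)=\cA(\ba)+\sigma(\Re(\bK\bv),\Im\kappa(\ba))-\tfrac14h(\bv).\label{eq_A2}
\end{gather}
\end{lemma}

\begin{proof}
Taylor's formula at $\bz_t$ reads
\[
p(\Re\bz_t)=p(\bz_t)-i\sigma(\Im\bz_t,\dot\bz_t)-q(\Im\bz_t).
\]
So the integrand of $\cA$ is $\Im p(\bz_t)-\sigma(\Im\bz_t,\Re\dot\bz_t)$. Now \eqref{eq_A1} follows from
\[
\Im\sigma(\bz_t,\dot\bz_t)=\partial_t\,\sigma(\Re\bz_t,\Im\bz_t)+2\sigma(\Im\bz_t,\Re\dot\bz_t).
\]
By Euler's identity, the integrand of $\theta_1$ is $-\frac12\ell(\bz_t)-p(0)$. Also $\partial_t\,\sigma(\bK_t\bv,\bz_t)=\ell(\bK_t\bv)$. Hence
\[
\theta_1(\bz+\bv)-\theta_1(\bz)=-\tfrac12\big[\sigma(\bK_t\bv,\bz_t)\big]_{t=0}^1.
\]
Inserting this in \eqref{eq_A1} with $\bz=\ba$, and using \eqref{eq_h}, gives \eqref{eq_A2}.
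\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_L2}]
Clearly (i) implies (ii), and (ii) implies \eqref{eq_condition} by Proposition \ref{prop_necessary}. Condition (iii) also implies \eqref{eq_condition}, by \eqref{eq_A2} with $\ba=0$, since $h$ vanishes on $\Sigma$.

Next, \eqref{eq_condition} implies (iv). For $\bv\in\Sigma$ and real $\ba$,
\[
\sigma(\bK\bv,(\Im\bK)\ba)=\Im\sigma(\bv,\ba)=0.
\]
Since $\Sigma$ is the real kernel of $\Im\bK$, counting dimensions shows that the real range of $\Im\bK$ is the symplectic complement of $\bK\Sigma$. So there is a real $\ba_1$ with $(\Im\bK)\ba_1=-\Im\bw$, which says that $\kappa(\ba_1)$ is real.

Assume (iv). By Lemma \ref{lem_action},
\[
\cA(\ba_1+\bv)=-\Im\theta_1(\ba_1)-\tfrac14h(\bv).
\]
This gives (iii) and $\max\cA=-\Im\theta_1(\ba_1)$. The bounded operator $e^{i\theta_1(\ba_1)}\cS_{\ba_2}T_\bK\cS_{-\ba_1}$ satisfies \eqref{eq_Egorov}, because $\kappa(\bz)=\bK(\bz-\ba_1)+\ba_2$. It has the required normalization by Lemma \ref{lem_vacuum} with $\bz=\ba_1$. This proves (i) and \eqref{eq_SVD}.

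Finally, by \eqref{eq_normal}, the eigenvalues of $\overline\bK^{-1}\bK=\exp H_{-2ib}$ are $e^{\pm2\lambda_j}$, while $\|e^{-b^w}\|_{2\to2}=e^{-\sum\lambda_j/2}$. The norm formula follows with $\mu_j=e^{-2\lambda_j}$.
\end{proof}

In particular, for all $r$ and $s$,
\begin{equation}\label{eq_reduction}
\|e^{-iP}\|_{r\to s}=e^{\max\cA}\|T_\bK\|_{r\to s},\qquad G_{r\to s}(e^{-iP})=e^{\max\cA}G_{r\to s}(T_\bK).
\end{equation}

\begin{remark}\label{rem_consistency}
If $\bK$ is strictly positive and $p=q(\cdot-\bv)$, Lemma \ref{lem_vacuum} applied to the constant trajectory $\bv$ gives $e^{-iP}=\pm\cS_\bv T_\bK\cS_{-\bv}$ on Gaussians. This is the operator of \cite{Vio}, where $e^{-iQ}$ has the same Mehler symbol as $\pm T_\bK$. If $\Im p$ is bounded above on $\R^{2n}$, then $\Im q\le0$ and (iii) holds. In that case \eqref{eq_Hepp} identifies \eqref{eq_SVD}, on Gaussians, with the time-one solution of the Cauchy problem.

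In general, Definition \ref{def_evolution} is an analytic continuation in time. For $q=i\pi(x^2-\xi^2)$ on $\R^2$ one finds $F(t)=1/\cos2\pi t$, whose square root branches; this is why we leave the sign free. Here $\bK=1$ and $e^{-iQ}=\pm1$. The continuation can therefore differ from the unbounded exponential given by the spectral theorem.
\end{remark}

\subsection{Strictly positive flows: upper bounds}

In this subsection and the next, $\bK$ is strictly positive. We write $X\lesssim Y$ if $X\le c^nY$ for an absolute constant $c$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. Every Gaussian $g$ satisfies
\begin{equation}\label{eq_Gnorm}
\|g\|_r=(2/r)^{n/(2r)}\|g\|_2^{2/r}\|g\|_\infty^{1-2/r}\approx\|g\|_2^{2/r}\|g\|_\infty^{1-2/r}.
\end{equation}

The form $b$ is positive definite, since $h$ vanishes on its kernel. For $t>0$ let $R_t=e^{-tb^w}/\|e^{-tb^w}\|_{2\to2}$, so that $R_tR_{t'}=R_{t+t'}$. Mehler's formula for the harmonic oscillator gives
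\[
R_t=c_t\Op^w(e^{-m_t}),\qquad c_t=\prod_j\frac{e^{t\lambda_j/2}}{\cosh(t\lambda_j/2)}\in[1,2^n],
\]
where $m_t=\sum\tanh(t\lambda_j/2)(x_j^2+\xi_j^2)$ in the coordinates of \eqref{eq_normal}. In the original coordinates, put $\tilde m_t(x)=\min_\xi m_t(x,\xi)$. We use the same letter for an operator and its kernel.

\begin{lemma}\label{lem_R}
The kernel of $R_t$ is a centered Gaussian, and the following hold.
\begin{enumerate}
\item[(a)] For $1\le t\le4$, $R_t(0,0)\approx R_2(0,0)$ and $\tr R_t\approx\tr R_2$.
\item[(b)] $c_t^{-1}\iint|R_t(x,y)|\,dx\,dy=\int e^{-\tilde m_t}dx=\tr R_t/R_t(0,0)$.
\item[(c)] If $g$ is a centered Gaussian and $\ba\in\R^{2n}$, then
\[
e^{-m_t(\ba)}\langle R_tg,g\rangle\le\langle R_t\cS_\ba g,\cS_\ba g\rangle\le\langle R_tg,g\rangle.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $m_t=\tilde m_t(x)+M(\xi-Lx)\cdot(\xi-Lx)$, with $L$ real and $M>0$. Integrating in $\xi$ in the Weyl quantization gives a centered Gaussian kernel, positive on the diagonal, with
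\[
|R_t(x,y)|=\frac{c_t}{\sqrt{\det(4\pi M)}}\exp\Big(-\tilde m_t\Big(\frac{x+y}2\Big)-\frac14M^{-1}(x-y)\cdot(x-y)\Big).
\]
This proves (b).

Up to the factor $c_t(2\pi)^{-n}$, the two quantities in (a) are the integrals of $e^{-m_t}$ over $\mathcal V$ and over $\R^{2n}$. Since $\tanh$ is increasing and concave on $[0,\infty)$, we have $m_1\le m_t\le4m_1$ for $1\le t\le4$. This gives (a).

The Wigner function $W$ of $g$ is a positive centered Gaussian, and
\[
\langle R_t\cS_\ba g,\cS_\ba g\rangle=c_t\int e^{-m_t(\bz+\ba)}W(\bz)\,d\bz.
\]
As a function of $\ba$ this is a positive centered Gaussian, so it is largest at $0$. For the lower bound in (c), use that $W$ is even and that
\[
\tfrac12\big(e^{-m_t(\bz+\ba)}+e^{-m_t(-\bz+\ba)}\big)\ge e^{-m_t(\ba)}e^{-m_t(\bz)}.\qedhere
\]
\end{proof}

The lemma applies equally to $R_t'=\cU R_t\cU^*$, which corresponds to $b\circ\bU^{-1}$. Set
\[
T=N^{-1}T_\bK=\cU R_1,\qquad\text{so that}\quad\|T\|_{2\to2}=1,\quad T^*T=R_2,\quad TT^*=R_2'.
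\]
The kernel of $T$ is a centered Gaussian, since metaplectic operators preserve this class. The suprema defining $\|T\|_{1\to s}$ and $\|T\|_{r\to\infty}$ are therefore attained at $y=0$ and at $x=0$, respectively.

Taking $Z=i\lambda$ in \eqref{eq_Riccati} and letting $\lambda\to\infty$ gives $\det B\ne0$ and
\[
|T_\bK(0,0)|=(2\pi)^{-n/2}|\det B|^{-1/2}.
\]
We apply this also to $\overline\bK^{-1}\bK$ and $\bK\overline\bK^{-1}$, whose upper right blocks are $D^*B-B^*D$ and $BA^*-AB^*$. In addition,
\[
\tr e^{-2b^w}=\prod_j(2\sinh\lambda_j)^{-1}=|\det(\overline\bK^{-1}\bK-1)|^{-1/2}=|\det(\bK-\overline\bK)|^{-1/2}.
\]
Thus, up to factors $\approx1$, the numbers \eqref{eq_four} are
\begin{equation}\label{eq_meaning}
\begin{aligned}
\alpha&=\|T\|_{1\to2}=R_2(0,0)^{1/2},&\quad\gamma&=\|T\|_{1\to\infty}=|T(0,0)|,\\
\beta&=\|T\|_{2\to\infty}=R_2'(0,0)^{1/2},&\eta&=\|T\|_{\mathrm{HS}}=(\tr R_2)^{1/2}.
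\end{aligned}
\end{equation}
These factors change $\Gamma$ by a factor $\approx1$. We may therefore take \eqref{eq_meaning} as the definition while proving that $\|T\|_{r\to s}\approx\Gamma(u,v)$. Passing to the adjoint exchanges $u$ with $v$ and $\alpha$ with $\beta$.

By the Riesz--Thorin theorem, $\log\|T\|_{r\to s}$ is convex in $(u,v)$, while $\log\Gamma$ is linear on each region. So it suffices to prove the upper bound at the corners of the regions. At $(0,0)$ and $(1,1)$ it is an equality. At $(1,-1)$, \eqref{eq_Gnorm} gives
\[
\|T\|_{1\to1}=\|T(\cdot,0)\|_1\approx\alpha^2/\gamma,
\]
and $(-1,1)$ follows by duality. For $t\in\{\frac12,1\}$, Lemma \ref{lem_R} gives
\[
\|R_t\|_{\infty\to2}^2\le\iint|R_{2t}|\approx\eta^2/\alpha^2,\qquad
\|R_t'\|_{2\to1}^2\le\iint|R'_{2t}|\approx\eta^2/\beta^2.
\]
The three factorizations $T=\cU R_1=R_1'\,\cU=R'_{1/2}\,\cU R_{1/2}$ now give the bounds at $(-1,0)$, $(0,-1)$ and $(-1,-1)$. Hence $\|T\|_{r\to s}\lesssim\Gamma(u,v)$ for all $r,s$.

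\subsection{Strictly positive flows: lower bounds}

By duality it is enough to treat regions II, III and IV.

\subsubsection*{Region II} Let $g=\overline{T(0,\cdot)}$. This is a centered Gaussian with $\|g\|_2=\beta$ and $\|g\|_\infty=\gamma$. Its image $Tg=R_2'(\cdot,0)$ satisfies $\|Tg\|_\infty=\beta^2$ and $\|Tg\|_2^2=R_4'(0,0)\approx\beta^2$. By \eqref{eq_Gnorm}, for all $r$ and $s$,
\begin{equation}\label{eq_packet}
\|g\|_r\approx\beta^{1+u}\gamma^{-u},\qquad\|Tg\|_s\approx\beta^{1+v}.
\end{equation}
The quotient is $\approx\beta^{v-u}\gamma^u$, as required.

\subsubsection*{Region III} Let $(\phi_k)$ be an orthonormal basis of metaplectic images of Hermite functions with $R_1\phi_k=\rho_k\phi_k$. Let $f=\sum\epsilon_k\rho_k\phi_k$, where the $\epsilon_k$ are independent random signs. The series converges in $\Sch$, because $\rho_k$ decays exponentially in the degree of $\phi_k$. We have
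\[
\mathbb E|f(x)|^4\le3\Big(\sum_k\rho_k^2|\phi_k(x)|^2\Big)^2=3R_2(x,x)^2\le3\alpha^2R_2(x,x).
\]
Hence $\mathbb E\|f\|_4^4\le3\alpha^2\eta^2$, and likewise $\mathbb E\|\cU f\|_4^4\le3\beta^2\eta^2$. For every choice of signs,
\[
\eta^2\approx\tr R_3=\langle Tf,\cU f\rangle\le\|T\|_{4\to4/3}\|f\|_4\|\cU f\|_4.
\]
Taking expectations gives
\[
\|T\|_{4\to4/3}\gtrsim\eta(\alpha\beta)^{-1/2}=\Gamma(-\tfrac12,-\tfrac12).
\]
This is the lower bound at the center of the square III. For any $(u,v)$ in III, convexity and the upper bound at the opposite point give
\[
\Gamma(-\tfrac12,-\tfrac12)^2\lesssim\|T\|_{r\to s}\,\Gamma(-1-u,-1-v).
\]
Since $\log\Gamma$ is linear on III, this says that $\|T\|_{r\to s}\gtrsim\Gamma(u,v)$.

\subsubsection*{Region IV} We may assume $2\le s<\infty$ and $s\le r$, since $r=s=\infty$ belongs to II.

For any centered Gaussian $g$ and real $\ba$, the modulus of $T\cS_\ba g=\cS_{\bK\ba}Tg$ is a constant multiple of a translate of $|Tg|$. Lemma \ref{lem_R}(c) with $t=2$ estimates the constant. Thus, for every exponent $s$,
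\begin{equation}\label{eq_shifted_packet}
e^{-m_2(\ba)/2}\|Tg\|_s\le\|T\cS_\ba g\|_s\le\|Tg\|_s.
\end{equation}

Take $g$ as in region II and write $|g|=\gamma e^{-\psi}$, so that $\int e^{-\psi}\approx\beta^2/\gamma^2$. Choose a maximal family $y_1,\dots,y_J$ in the ellipsoid $\{\tilde m_2\le n\}$ with $\psi(y_j-y_k)\ge n$ for $j\ne k$. The ellipsoids $\{\psi(\cdot-y_j)<n\}$ cover $\{\tilde m_2\le n\}$. Comparing volumes and using Lemma \ref{lem_R}(b),
\begin{equation}\label{eq_count}
J\ge\frac{\int e^{-\tilde m_2}}{\int e^{-\psi}}\approx\Big(\frac{\eta\gamma}{\alpha\beta}\Big)^2.
\end{equation}

In linear coordinates where $\psi(y)=|y|^2$, the open unit cubes centered at the $y_j$ are disjoint. For $y'$ in the $j$th cube, $|y-y_j|^2\ge\frac12|y-y'|^2-\frac n4$. Integrating over the cubes gives
\begin{equation}\label{eq_overlap}
\sum_je^{-\psi(y-y_j)}\le e^{n/4}(2\pi)^{n/2}\quad\text{for all }y.
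\end{equation}

Choose $\ba_j=(y_j,\xi_j)$ with $m_2(\ba_j)=\tilde m_2(y_j)\le n$, and let $f=\sum\epsilon_j\cS_{\ba_j}g$ with random signs. By \eqref{eq_overlap}, $\|f\|_\infty\lesssim\|g\|_\infty$, and clearly $\|f\|_1\le J\|g\|_1$. H\"older's inequality and \eqref{eq_Gnorm} give $\|f\|_r\lesssim J^{1/r}\|g\|_r$. On the other hand, since $s\ge2$, \eqref{eq_shifted_packet} gives
\[
\mathbb E\|Tf\|_s^s\ge\int\Big(\sum_j|T\cS_{\ba_j}g|^2\Big)^{s/2}\ge\sum_j\|T\cS_{\ba_j}g\|_s^s\ge Je^{-ns/2}\|Tg\|_s^s.
\]
Now $\frac1s-\frac1r=-\frac12(u+v)\ge0$. By \eqref{eq_packet} and \eqref{eq_count},
\[
\|T\|_{r\to s}\gtrsim J^{\frac1s-\frac1r}\beta^{v-u}\gamma^u\gtrsim\Big(\frac{\alpha\beta}{\eta\gamma}\Big)^{u+v}\beta^{v-u}\gamma^u=\Big(\frac\alpha\eta\Big)^{u+v}\Big(\frac{\beta^2}\gamma\Big)^v.
\]
In view of \eqref{eq_reduction}, Theorem \ref{thm_Lrs} is proved for strictly positive $\bK$.

\subsection{The limiting case}\label{ssec_limit}

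\begin{proof}[Proof of Theorem \ref{thm_Lrs} and Corollary \ref{cor_type}]
Let $\bK$ be positive. We have $T_{\bK^\eps}=\pm T_\bK e^{-\eps q_0^w}$. The operators $e^{-\eps q_0^w}$ preserve $\Sch$, are contractions on every $L^r$, and tend strongly to the identity on $L^2$. It follows that
\begin{equation}\label{eq_limit}
\lim_{\eps\to0^+}\|T_{\bK^\eps}\|_{r\to s}=\|T_\bK\|_{r\to s}.
\end{equation}
In particular $N$ has a positive limit. It remains to study the determinants in \eqref{eq_four}. Below, the constants in $\asymp$ may depend on $\bK$.

Let $\bE_\eps=\exp H_{-i\eps q_0}=1+O(\eps)$, and let $h_\eps$ be the form \eqref{eq_h} of $\bK^\eps=\bK\bE_\eps$. Applying \eqref{eq_A2} to $-i\eps q_0$ gives
\[
h_\eps(\bv)=h(\bE_\eps\bv)+2\eps\int_0^1|\bE_{\eps t}\bv|^2dt\asymp h(\bv)+\eps|\bv|^2,
\]
where the last step uses that $h^{1/2}$ is a seminorm. So $\bK^\eps$ is strictly positive.

Since $h(\bv)=i\sigma(\overline\bv,(\overline\bK^{-1}\bK-1)\bv)$, the null space of $h$ is the complexification $\Sigma^\C$. Suppose that $L_\eps=L_0+O(\eps)$ are linear maps into $\C^{2n}$, with $L_0$ injective. Then $h_\eps\circ L_\eps\asymp h\circ L_0+\eps|\cdot|^2$, so
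\[
\det(h_\eps\circ L_\eps)\asymp\eps^{\dim(\Sigma^\C\cap\operatorname{ran}L_0)}.
\]
Take for $L_\eps$ the maps $\xi\mapsto(0,\xi)$ and $\xi\mapsto(\bK^\eps)^{-1}(0,\xi)$, and the identity. The resulting determinants have the same moduli as those defining $\alpha$, $\beta$ and $\eta$ for $\bK^\eps$. Hence
\[
\alpha\asymp\eps^{-\dim V_0/4},\qquad\beta\asymp\eps^{-\dim V_1/4},\qquad\eta\asymp\eps^{-\dim\Sigma/4}.
\]

If $B\xi=0$, then $h(0,\xi)=0$. Thus $\dim\ker B=\dim(V_0\cap V_1)$. The blocks $B_\eps$, $D_\eps$ of $\bK^\eps$ satisfy $h_\eps(0,\xi)\le2|B_\eps\xi||D_\eps\xi|$, so each singular value of $B_\eps$ is at least a constant times $\eps$. Since $B_\eps=B+O(\eps)$, we obtain
\[
\gamma\asymp\eps^{-\dim(V_0\cap V_1)/2}.
\]
The four determinants are real-analytic in $\eps$. Each of $\alpha,\beta,\gamma,\eta$ is therefore asymptotic to a positive constant times the stated power.

The five regions lie in the cones spanned by cyclically consecutive vectors of the following table.
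\[
\begin{array}{l|c|l}
\text{vector}&\Gamma&\text{the limit is finite if and only if}\\ \hline
e_1=(1,1)&\gamma&V_0\cap V_1=\{0\}\\
e_2=(1,-1)&\alpha^2/\gamma&V_0\subset V_1\\
e_3=(0,-1)&\eta/\beta&V_1=\Sigma\\
e_4=(-1,0)&\eta/\alpha&V_0=\Sigma\\
e_5=(-1,1)&\beta^2/\gamma&V_1\subset V_0
\end{array}
\]
Each entry has a limit in $(0,\infty]$, and hence so does $\Gamma(u,v)$. Theorem \ref{thm_Lrs} now follows from \eqref{eq_limit} and \eqref{eq_reduction}.

Call $e_j$ bad if its limit is infinite, and let $\Omega_j$ be the open sector between $e_{j-1}$ and $e_{j+1}$ that contains $e_j$. Then $\Gamma(u,v)=\infty$ exactly when $(u,v)\in\Omega_j$ for some bad $e_j$. The hypotheses of (a)--(d) say, respectively, that $e_1$ is bad; that $e_2$, and hence $e_3$, is bad; that $e_5$, and hence $e_4$, is bad; and that $e_3$ and $e_4$ are both bad. The conclusions say that $(u,v)$ avoids, respectively,
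\[
\Omega_1,\qquad\Omega_2\cup\Omega_3,\qquad\Omega_4\cup\Omega_5,\qquad\Omega_3\cup\Omega_4.
\]
Every bad vector is accounted for: if $e_3$ is bad and $e_4$ is not, then $e_2$ is bad, and symmetrically. This proves the corollary.
\end{proof}

\section{Gaussian maximizers}\label{sec_Gauss}

This section proves Theorem \ref{thm_Gauss}.

\subsection{The cases of equality}

By \eqref{eq_reduction} we need only consider $T_\bK$. The contraction $e^{-\eps q_0^w}$ maps Gaussians to Gaussians, so $G_{r\to s}(T_{\bK^\eps})\le G_{r\to s}(T_\bK)$. By \eqref{eq_limit}, we may assume that $\bK$ is strictly positive. Then $T=T_\bK$ has a centered Gaussian kernel.

We may also assume that $(1/r,1/s)$ is interior to the range considered. Indeed, $\|T\|_{r\to s}$ is lower semicontinuous in $(1/r,1/s)$. By \eqref{eq_Gnorm}, $\log G_{r\to s}(T)$ is the sum of a continuous function and a finite convex function, so it is upper semicontinuous along segments. The inequality $\|T\|_{r\to s}\le G_{r\to s}(T)$ therefore passes from the interior to the boundary.

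For a centered Gaussian kernel and $1<r<s<\infty$, the equality $\|T\|_{r\to s}=G_{r\to s}(T)$ is Lieb's theorem \cite{Lieb}.

Now let $n=1$ and $1<s<2<r<\infty$. After removing a constant and unimodular factors in $x$ and in $y$, we have $T=T_\rho$, where $T_\tau$ denotes the operator with kernel
\[
\exp(-\tau_1x^2-\tau_2y^2+2\zeta xy),\qquad\tau_1,\tau_2>0,\quad\tau_1\tau_2>(\Re\zeta)^2.
\]
Both $\|T\|_{r\to s}$ and $G_{r\to s}(T)$ are continuous in $\zeta$, so we may assume $\Re\zeta\ne0$.

Up to conjugation by a factor $e^{icy^2}$ with $c$ real, the kernel of $T_\tau^*T_\tau$ is
\[
\sqrt{\frac\pi{2\tau_1}}\,e^{-k_1(y^2+y'^2)+2k_2yy'},\qquad k_1=\tau_2-\frac{\Re(\zeta^2)}{2\tau_1},\quad k_2=\frac{|\zeta|^2}{2\tau_1}.
\]
This positive kernel has the positive eigenfunction $\exp(-\sqrt{k_1^2-k_2^2}\,y^2)$. The corresponding eigenvalue is therefore the largest, and it is simple. Computing it gives
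\begin{equation}\label{eq_1d}
\|T_\tau\|_{2\to2}^2=\frac{\pi}{\sqrt{\tau_1\tau_2-(\Re\zeta)^2}+\sqrt{\tau_1\tau_2+(\Im\zeta)^2}}.
\end{equation}

For $\tau_j<\rho_j$, put $w_j(x)=e^{-(\rho_j-\tau_j)x^2}$, so that $T=w_1T_\tau w_2$. Define $d_1,d_2$ by $\frac1{d_1}=\frac1s-\frac12$ and $\frac1{d_2}=\frac12-\frac1r$. Two applications of H\"older's inequality give
\begin{equation}\label{eq_Holder}
\|T\|_{r\to s}\le\Psi(\tau):=\|w_1\|_{d_1}\|T_\tau\|_{2\to2}\|w_2\|_{d_2}.
\end{equation}
The function $\Psi$ tends to infinity as $\tau_j\to\rho_j$. By \eqref{eq_1d}, it extends continuously to the remaining boundary arc $\tau_1\tau_2=(\Re\zeta)^2$, where its inward derivative is $-\infty$. So $\Psi$ has an interior minimum.

At this minimum, let $f_1,f_2$ be centered Gaussians of $L^2$ norm one with $T_\tau f_2=\|T_\tau\|_{2\to2}f_1$. First-order perturbation of a simple eigenvalue gives $\partial_{\tau_j}\log\|T_\tau\|_{2\to2}=-\int x^2|f_j|^2$. The equations $\partial_{\tau_j}\Psi=0$ then read
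\[
\int x^2|f_j|^2dx=\frac1{2d_j(\rho_j-\tau_j)},\qquad j=1,2.
\]
Hence $|f_j|^2$ is proportional to $w_j^{d_j}$. These are the conditions for equality in both uses of H\"older's inequality when $T$ is applied to $f_2/w_2$. This function is a Gaussian because $d_2>2$. Thus $G_{r\to s}(T)\ge\Psi(\tau)$, and \eqref{eq_Holder} gives the equality.

\subsection{The remaining cases}

Let $\nu=\frac1s-\frac1r>0$. Our examples have the form $T=e^{-\eps|x|^2}T_0$, with $\eps\to0^+$. Their kernels are centered Gaussians $e^{i\varphi}$ with $\det\varphi''_{xy}\ne0$. Such a kernel quantizes a strictly positive linear canonical transformation, and every such transformation is a flow $\exp H_q$ \cite[Props.~4.5 and 4.8]{Vio}. So $T$ is a multiple of some $e^{-iQ}$. We will estimate its norm by Theorem \ref{thm_Lrs} and \eqref{eq_meaning}.

Every Gaussian is a real shift of a centered one. By \eqref{eq_shifted_packet}, centered Gaussians therefore suffice in computing $G_{r\to s}(T)$. If $|f|=ce^{-\psi}$, where $\psi$ is a quadratic form with eigenvalues $\psi_j>0$, direct computation gives
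\begin{equation}\label{eq_cutoff}
\|e^{-\eps|x|^2}f\|_s\lesssim\prod_j(\psi_j+\eps)^{-\nu/2}\,\|f\|_r.
\end{equation}

\subsubsection*{The case $n\ge2$, $r>s$} Let $T_0$ have the magnetic heat kernel
\[
\exp\big(-|x-y|^2+i(x_1y_2-x_2y_1)\big).
\]
It is bounded on every $L^r$. As $\eps\to0$, the norms of $T$ for $2\to2$, $1\to2$, $2\to\infty$ and $1\to\infty$ have finite positive limits, while $\|T\|_{\mathrm{HS}}\asymp\eps^{-n/4}$. In each of the regions III, IV and V, we obtain
\[
\|T\|_{r\to s}\asymp\eps^{-n\nu/2}.
\]

Let $g=e^{-Wy\cdot y}$ with $\Re W>0$, and let $X=(1+W)^{-1}$, a symmetric matrix of norm at most one. Then $|T_0g|=ce^{-\psi}$, where
\[
\psi(x)=|x|^2-\tfrac14\Re(XLx\cdot Lx),\qquad Lx=2x+i(-x_2,x_1,0,\dots,0).
\]
The first two diagonal entries of $\psi$ add up to $2-\frac34\Re(X_{11}+X_{22})\ge\frac12$. So some $\psi_j$ is at least $\frac14$, whatever $g$ is. By \eqref{eq_cutoff},
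\[
G_{r\to s}(T)=O(\eps^{-(n-1)\nu/2}),
\]
and the ratio $\|T\|_{r\to s}/G_{r\to s}(T)$ tends to infinity.

\subsubsection*{The case $n=1$, $r>s>2$} Let $T_0=e^{-\tau D_x^2}$ with $\tau=\delta+i$ and $0<\delta<1$. Fix $\delta$ and let $\eps\to0$. Then $\|T\|_{2\to2}\to1$ and $\|T\|_{1\to\infty}\approx1$. Both $\|T\|^2_{1\to2}$ and $\|T\|^2_{2\to\infty}$ tend to $(8\pi\delta)^{-1/2}$, and $\|T\|_{\mathrm{HS}}^2\approx(\delta\eps)^{-1/2}$. The formula in region IV gives
\begin{equation}\label{eq_true}
\liminf_{\eps\to0}\eps^{\nu/2}\|T\|_{r\to s}\gtrsim\delta^{-v/2},\qquad v=1-\tfrac2s>0.
\end{equation}

For $g=e^{-Wx^2}$ we have $T_0g=(1-4\tau W')^{1/2}e^{-W'x^2}$, where $W'=W/(1+4\tau W)$. Moreover,
\[
0<\Re W=\frac{\Re W'-4\delta|W'|^2}{|1-4\tau W'|^2}.
\]
Suppose first that $\Re W'\le\delta/64$. Then $|W'|\le1/16$, so $\frac12\le|1-4\tau W'|\le\frac32$ and $\Re W\le4\Re W'$. Hence $\|T_0g\|_r\le3\|g\|_r$, and \eqref{eq_cutoff} gives $\|Tg\|_s\lesssim\eps^{-\nu/2}\|g\|_r$.

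If instead $\Re W'>\delta/64$, then \eqref{eq_cutoff} and the boundedness of $T_0$ on $L^r$ bound $\|Tg\|_s/\|g\|_r$ independently of $\eps$ and $g$. Therefore
\[
\limsup_{\eps\to0}\eps^{\nu/2}G_{r\to s}(T)\lesssim1
\]
uniformly in $\delta$. Comparing with \eqref{eq_true} and letting $\delta\to0$ shows that the ratio is unbounded.

\subsubsection*{The case $n=1$, $2>r>s$} The $L^s$ norm of a Gaussian can be computed by pairing it with Gaussians. So $G_{r\to s}(T)$ is the supremum of $|\langle Tg,g'\rangle|/(\|g\|_r\|g'\|_{s'})$ over Gaussians $g,g'$, and it equals $G_{s'\to r'}(T^*)$. The adjoints of the previous examples complete the proof of Theorem \ref{thm_Gauss}. \qed

\section{Applications}\label{sec_app}

\subsection{A flow which is not strictly positive}

\begin{example}
Consider $e^{-t(D_x^2+cx)}$ on $\R$, with $t>0$ and $c\in\C$. Here $p=-it(\xi^2+cx)$ and $\bK(x,\xi)=(x-2it\xi,\xi)$, so $\mu_1=1$. Along a trajectory $(x_\tau,\xi_\tau)$ we have $\xi_\tau=\xi_0+itc\tau$, and
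\[
\cA(x_0,\xi_0)=-t\int_0^1\big(|\xi_0+itc\tau|^2+\Re c\,\Re x_\tau\big)\,d\tau.
\]
Since $x_\tau-x_0$ does not depend on $x_0$, the action is bounded above exactly when $\Re c=0$. In that case Theorem \ref{thm_L2} recovers the well-known norm $e^{-|c|^2t^3/12}$ of the complex Airy semigroup. Here $\Sigma=\R\times\{0\}$ and $V_0=V_1=\{0\}$, so the operator is bounded from $L^r$ to $L^s$ exactly when $r\le s$.
\end{example}

\subsection{Short times}

\begin{proposition}\label{prop_short}
Suppose that $\bK_t$ is strictly positive for small $t>0$. Let $k_\alpha,k_\beta,k_\gamma,k_\eta$ be the orders of vanishing at $t=0$ of the four determinants in \eqref{eq_four}, computed for $\bK_t$. Let $\Gamma_t$ be obtained from $\Gamma$ by substituting
\[
(\alpha,\beta,\gamma,\eta)=(t^{-k_\alpha/4},\,t^{-k_\beta/4},\,t^{-k_\gamma/2},\,t^{-k_\eta/4}).
\]
Then, for all $r,s$ and every $p$ with quadratic part $q$, as $t\to0^+$,
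\[
\|e^{-itQ}\|_{r\to s}\asymp\Gamma_t(u,v),\qquad\|e^{-itP}\|_{r\to s}\asymp\Gamma_t(u,v)\,\|e^{-itP}\|_{2\to2}.
\]
For $r\le s$, the first estimate only requires that $\bK_t$ be positive with $V_0=V_1=\{0\}$ for small $t>0$.
\end{proposition}

\begin{proof}
The determinants are real-analytic in $t$ and nonzero for small $t>0$, and $N\to1$. So both estimates follow from Theorem \ref{thm_Lrs}. In regions I and II only $\alpha$, $\beta$ and $\gamma$ appear. By Section \ref{ssec_limit}, their determinants are nonzero when $V_0=V_1=\{0\}$.
\end{proof}

\begin{example}\label{ex_damped}
For $e^{-t(iD_x^2+x^2)}$ we have $q=\xi^2-ix^2$ and $H_q^2=4i$. Thus
\[
\begin{gathered}
A=D=1+2it^2+O(t^4),\\
B=2t+\tfrac{4i}3t^3+O(t^5),\qquad C=2it-\tfrac43t^3+O(t^5).
\end{gathered}
\]
This gives $(k_\alpha,k_\beta,k_\gamma,k_\eta)=(3,3,1,4)$. Since $\Im q\le0$ and $\det\Im\bK_t\neq0$, the flow is strictly positive for small $t>0$. We find
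\[
\Gamma_t(u,v)=t^{-\frac14\max\{3u-v,\ 3v-u,\ -u-v\}},
\]
which is \eqref{eq_intro}.
\end{example}

\begin{example}
Let $\mathcal D=(D_x-iw_\xi)^2+i(x-iw_x)^2$ be the shifted Davies operator of \cite[Ex.~5.5]{Vio}. The quadratic form attached to $e^{-t\mathcal D}$ is $q=x^2-i\xi^2$. The same computation gives $(k_\alpha,k_\beta,k_\gamma,k_\eta)=(1,1,1,4)$. Hence, as $t\to0^+$ and uniformly in the shift,
\[
\frac{\|e^{-t\mathcal D}\|_{r\to s}}{\|e^{-t\mathcal D}\|_{2\to2}}\asymp
\begin{cases}
t^{-\frac12(\frac1r-\frac1s)},& r\le s,\\
t^{-\frac32(\frac1s-\frac1r)},& r\ge s.
\end{cases}
\]
Without the shift, this semigroup is conjugate to that of Example \ref{ex_damped} by the Fourier transform. The estimate of \cite{AB2} gives the same bound $O(t^{-1})$ on $L^1$ for both. The true orders are $1$ here and $t^{-1}$ in Example \ref{ex_damped}.
\end{example}

\end{document}
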